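\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dint}{(\mathfrak{dist})\int}

\begin{document}
\title{A Short Construction of the Distributional Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 26A39, 46F10. Secondary 26A24, 26A48}
\keywords{Distributional integral, \L ojasiewicz point values,
$\phi$-transform, positive measures, non-absolute integrals}

\begin{abstract}
We give a short real-variable proof of the main theorem of Estrada and
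Vindas on the distributional integral: the integral is well defined, it
extends the Denjoy-Perron-Henstock-Kurzweil integral, it integrates the
point values of distributions, and each locally integrable function defines
a distribution whose values agree with the function almost everywhere.

The construction depends on a criterion for a distribution to be a positive
measure, originally obtained from the boundary behavior of harmonic
functions. We derive it from Baire's theorem and an inspection of a local
maximum. The criterion comes out stronger, since any single unimodal kernel
suffices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the \emph{distributional integral}
\[
\dint_a^b f(x)\dd x
\]
of a function $f:[a,b]\to\overline{\R}=\R\cup\{-\infty,\infty\}$, introduced
by Estrada and Vindas in \cite{EV}. We keep their definition, which is
recalled in Section \ref{S4}, and give a simpler proof of their main result.
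That result is announced in the introduction of \cite{EV} and established
over its Sections 3--7. It reads as follows.

\begin{theorem}\label{main}
The distributional integral is well defined. The integrable functions, taken
modulo equality almost everywhere, form a vector space on which the integral
is linear. Moreover:\smallskip

\noindent\textbf{1.} It extends the Denjoy-Perron-Henstock-Kurzweil integral,
and hence the Lebesgue integral, including the cases where these have the
value $+\infty$ or $-\infty$.\smallskip

\noindent\textbf{2.} If a distribution has a point value $f(x)$ at each
$x\in[a,b]$, then $f$ is integrable over $[a,b]$. Countably many values may
be missing, provided that a primitive has values throughout $[a,b]$.\smallskip

\noindent\textbf{3.} Let $f$ be integrable over every compact interval. Then
so is $f\psi$ for each $\psi\in\D(\R)$, and
\begin{equation}\label{pairing}
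\langle\mathsf f,\psi\rangle=\dint_a^b f(x)\psi(x)\dd x\,,\qquad
\operatorname{supp}\psi\subset[a,b]\,,
\end{equation}
defines a distribution with $\mathsf f(x)=f(x)$ almost everywhere. If $f$ is
the function of values of a distribution $\mathsf f_0$ that has values
everywhere, then $\mathsf f=\mathsf f_0$.\smallskip

\noindent\textbf{4.} The indefinite integral of a function $f$ integrable
over $[a,b]$ is given by the values of a distribution $\mathsf F$ that has
values everywhere, and $\mathsf F'(x)=f(x)$ almost everywhere in $[a,b]$.
\end{theorem}

The integral is of Perron type, and the difficulty is to show that a minor
primitive never exceeds a major one. This requires a characterization of
positive measures by radial limits of the $\phi$-transform
\cite[Theorems 3.5 and 3.7]{EV}. (Numbers refer to the arXiv version.) The
proof in \cite{EV} passes to the Poisson integral and combines Romanovski's
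lemma and Baire's theorem with a maximum principle on rectangles. The
harmonic function may be unbounded at the corners of those rectangles, and
growth results from \cite{Est} are brought in to control it.

In Section \ref{S3} we work on the line instead. The idea is to bound the
\emph{primitive} of the distribution first. If positivity fails somewhere,
Baire's theorem yields an interval where it still fails but where the
primitive is a bounded function. The second primitive is then continuous, and
a look at its local maxima gives a contradiction. Harmonic functions, the
corner analysis and Romanovski's lemma all disappear. The resulting Theorem
\ref{positivity} holds for any one unimodal kernel, so it contains both
theorems just quoted.

The remaining steps are brief. Section \ref{S4} defines the integral. In
Section \ref{S5} the indefinite integral is obtained as a uniform limit, and
its derivative is trapped between the minor and the major distributions.
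These two inequalities give the point values, the comparison results of
Section \ref{S6} and, with no need for an integration by parts formula, the
identity (\ref{pairing}) in Section \ref{S7}. Section \ref{S8} has two
examples. Besides textbook real analysis and distribution theory, we use only
\L ojasiewicz's description of the value at a single point (Theorem
\ref{structure}) and, for property \textbf{1}, Perron's description of his
integral. We do not revisit the applications in Sections 8--12 of \cite{EV}.

Several of the ideas have a long history. The local maximum argument is
Schwarz's, and Lemma \ref{schwarz} is a relative of the Rajchman--Zygmund
comparison of Abel means with second symmetric derivatives. Its combination
with Baire's theorem is modelled on the uniqueness theorem of Verblunsky and
Zygmund for Abel summable trigonometric series \cite[Chapter IX]{Zyg}, which
Hedberg \cite{Hed} extended to other summation methods. Those theorems assume
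a growth condition on the coefficients, while here the distribution may have
any order. For harmonic functions, the scheme of treating separately the
cones over a closed set and the gaps between them goes back at least to Wolf
\cite{Wolf}; see also \cite{Sha,Dahl,BT}. The closest earlier work, besides
\cite{EV} itself, is on angular limits of the $\phi$-transform \cite{VE,EVrom}.
The major and minor pairs that we exhibit in Sections \ref{S5}--\ref{S7} are
those of \cite{EV}. What we add is the proof in Section \ref{S3} and the
shorter path from it to Theorem \ref{main}.

\section{Preliminaries}\label{S2}

\subsection{Spaces}
Functions and distributions are real, and $0\cdot\infty=0$. We write $\D$ for
the test functions on $\R$, $\D'$ for the distributions, and $\E'$ for those
of compact support. Sans serif letters denote distributions, and locally
Lebesgue integrable functions are also regarded as distributions.
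\emph{Nearly everywhere} means outside a countable set.

A \emph{kernel} is a smooth function $\phi\geq0$ with $\int\phi=1$. As in
\cite{EV}, $\T_0$ is the class of kernels for which there is $\alpha<-1$ with
\[
\phi^{(m)}(y)=O(|y|^{\alpha-m})\quad\text{as }|y|\to\infty\,,\qquad
m=0,1,2,\dots,
\]
and $\T_1$ consists of the $\phi\in\T_0$ with $y\phi'(y)\leq0$ for all $y$.
When $\mathsf f$ or $\phi$ has compact support, the \emph{$\phi$-transform}
\[
\mathsf f_\phi(x,t)=\langle\mathsf f(x+ty),\phi(y)\rangle\,,\qquad
x\in\R,\ t>0\,,
\]
is a smooth function. If $\phi\in\D$, then $\mathsf f_\phi(\cdot,t)\to\mathsf f$
in $\D'$ as $t\to0^+$. The extreme radial limits are denoted by
\[
\mathsf f^-_\phi(x)=\liminf_{t\to0^+}\mathsf f_\phi(x,t)\,,\qquad
\mathsf f^+_\phi(x)=\limsup_{t\to0^+}\mathsf f_\phi(x,t)\,.
\]

\subsection{Point values}
We write $\mathsf f(x_0)=\gamma$ if
$\langle\mathsf f(x_0+ty),\eta(y)\rangle\to\gamma\int\eta$ as $t\to0^+$, for
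every $\eta\in\D$. It is enough to check this for kernels $\eta\in\D$, since
they span $\D$. The following description is classical \cite{Loj}.

\begin{theorem}[\L ojasiewicz]\label{structure}
We have $\mathsf f(x_0)=\gamma$ if and only if $\mathsf f=\gamma+h^{(n)}$
near $x_0$, for some $n\geq0$ and some continuous function $h$ with
$h(x)=o(|x-x_0|^n)$ as $x\to x_0$.
\end{theorem}

Integrating $h$ from $x_0$, we can always arrange that $n\geq1$. The next
lemma collects standard consequences.

\begin{lemma}\label{values}
Suppose that $\mathsf f(x_0)=\gamma$.
\begin{enumerate}
\item[(a)] The limit that defines $\mathsf f(x_0)$ is uniform for $\eta$ in
bounded subsets of $\D$.
\item[(b)] Every primitive of $\mathsf f$ has a value at $x_0$.
\item[(c)] There is a distribution with value $\gamma$ at $x_0$ that equals
$\mathsf f$ on a prescribed side of $x_0$ and equals $\gamma$ on the other.
\item[(d)] If $\psi$ is smooth, then $(\psi-\psi(x_0))\mathsf f'$ has value
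$0$ at $x_0$.
\item[(e)] If $\mathsf f\in\E'$ and $\phi\in\T_0$, then
$\mathsf f_\phi(x_0,t)\to\gamma$ as $t\to0^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_0=0$ and write $\mathsf f=\gamma+h^{(n)}$ near $0$, with $n\geq1$. For
(a), the error is $(-1)^n\int t^{-n}h(ty)\eta^{(n)}(y)\dd y$. For (b), a
primitive has the form $C+(h+\gamma x^n/n!)^{(n-1)}$ near $0$, and the
function in parentheses is $o(|x|^{n-1})$. For (c), replace $h$ by $0$ on one
side of the origin.

For (d), put $q_t(y)=(\psi(ty)-\psi(0))/t$. Given $\eta\in\D$, the functions
$(q_t\eta)'$, $0<t\leq1$, are bounded in $\D$ and have integral $0$. By (a),
\[
\langle(\psi(ty)-\psi(0))\,\mathsf f'(ty),\eta(y)\rangle
=-\langle\mathsf f(ty),(q_t\eta)'(y)\rangle\to0\,.
\]

For (e), take $\chi\in\D$ of small support and equal to $1$ near $0$. Then
$\mathsf f=\gamma\chi+(\chi h)^{(n)}+\mathsf r$, where $\mathsf r\in\E'$
vanishes near $0$, and $\mathsf f_\phi(0,t)$ equals
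\[
\gamma\int\chi(ty)\phi(y)\dd y
+(-1)^n\int\frac{(\chi h)(ty)}{t^n}\,\phi^{(n)}(y)\dd y
+\langle\mathsf r(s),t^{-1}\phi(s/t)\rangle\,.
\]
Since $y^n\phi^{(n)}(y)$ is integrable, dominated convergence shows that the
first two terms tend to $\gamma$ and $0$. The third tends to $0$ because each
derivative of $t^{-1}\phi(s/t)$ is $O(t^{-1-\alpha})$, uniformly for $s$ away
from $0$.
\end{proof}

By (e), the limits $\mathsf f_\phi^\pm(x)$, for $\mathsf f\in\E'$ and
$\phi\in\T_0$, depend only on the restriction of $\mathsf f$ to a
neighborhood of $x$. We refer to this as \emph{locality}.

\subsection{\L ojasiewicz distributions}
A distribution $\mathsf F$ that has a value at every point is called a
\emph{\L ojasiewicz distribution}, and $F$ stands for its function of values.

Suppose that $\mathsf G$ has values $G(x)$ at all points of $[c,d]$. Applying
Lemma \ref{values}(c) at $c$ and at $d$, we obtain a \L ojasiewicz
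distribution that equals $0$ on $(-\infty,c)$, $\mathsf G-G(c)$ on $(c,d)$,
and $G(d)-G(c)$ on $(d,\infty)$. Its values at $c$ and $d$ are $0$ and
$G(d)-G(c)$. We call it the \emph{truncation} of $\mathsf G$ to $[c,d]$.

\subsection{Measures}\label{measures}
We write $\mathsf f\geq0$ on an open set if
$\langle\mathsf f,\eta\rangle\geq0$ for all test functions $\eta\geq0$
supported there, that is, if $\mathsf f$ is a positive measure there. This is
a local property. On an interval it means that $\mathsf f$ is the
distributional derivative of a nondecreasing function $P$. Wherever $P$ is
differentiable, its derivative is the point value of $\mathsf f$, by Theorem
\ref{structure} with $n=2$. Lebesgue's theorem therefore shows that the
values of a positive measure $\mathsf f$ exist almost everywhere and form a
locally integrable function $p$ with $0\leq p\leq\mathsf f$. We call $p$ the
\emph{density} of $\mathsf f$.

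\begin{lemma}\label{monotone}
Let $\mathsf F$ be a \L ojasiewicz distribution with $\mathsf F'\geq0$ on a
bounded interval $(c,d)$. Then $F$ is continuous and nondecreasing on the
closed interval $[c,d]$, and $\mathsf F=F$ on $(c,d)$.
\end{lemma}

\begin{proof}
On $(c,d)$ the distribution $\mathsf F$ is a nondecreasing function $P$.
Testing with a kernel supported in $(0,1)$ gives $F(x)=P(x^+)$ for
$c\leq x<d$. A kernel supported in $(-1,0)$ gives $F(x)=P(x^-)$ for
$c<x\leq d$.
\end{proof}

\section{The $\phi$-transform}\label{S3}

We begin with the case of a continuous second primitive.

\begin{lemma}\label{schwarz}
Let $\phi\in\T_1$, $\mathsf f\in\E'$ and $M\in\R$. Suppose that
$\mathsf f=G''$ on an open interval $J$, with $G$ continuous. If
$\mathsf f^-_\phi(x)\geq-M$ for all $x\in J$, then $\mathsf f+M\geq0$ on $J$.
\end{lemma}

\begin{proof}
It suffices to show that $G(x)+Nx^2/2$ is convex for each $N>M$. If it is
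not, then after subtracting an affine function it has a local maximum, equal
to $0$, at some $x_0\in J$. Multiplying by a cutoff, we get a continuous
function $g\leq0$ of compact support with $g(x_0)=0$ and $g''=\mathsf f+N$
near $x_0$. By Lemma \ref{values}(e), $(g'')_\phi(x_0,t)>0$ for small $t$.

Since $\phi\in\T_1$, we have $\phi'(0)=0$, and $k(y)=-\phi'(y)/y$ is smooth,
nonnegative and integrable. Hence
\[
m(t)=\int g(x_0+ty)k(y)\dd y
\]
satisfies $m\leq0$ and $m(0^+)=0$. On the other hand,
$\partial_t[t^{-1}k(s/t)]=t^{-2}\phi''(s/t)$, so that
\[
m'(t)=t\,(g'')_\phi(x_0,t)>0
\]
for small $t$. This is a contradiction.
\end{proof}

The whole construction rests on the following theorem.

\begin{theorem}\label{positivity}
Let $\mathsf f=\mathsf F'\in\E'$, where $\mathsf F$ is a \L ojasiewicz
distribution, and let $\Omega\subset\R$ be open. Suppose that, for one kernel
$\phi\in\T_1$,
\[
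\mathsf f^+_\phi\geq0\ \text{ almost everywhere in }\Omega\,,\qquad
\mathsf f^-_\phi>-\infty\ \text{ nearly everywhere in }\Omega\,.
\]
Then $\mathsf f\geq0$ on $\Omega$.
\end{theorem}

\begin{proof}
Let $K$ be the set of points of $\Omega$ having no neighborhood on which
$\mathsf f\geq0$. It is closed in $\Omega$; suppose that it is not empty. Let
the sequence $e_1,e_2,\dots$ contain the points of $\Omega$ where
$\mathsf f^-_\phi=-\infty$, fix a kernel $\theta$ supported in $[-1,1]$, and put
\begin{align*}
A_n&=\{x:\ |\mathsf F_\theta(x+st,t)|\leq n\ \text{ for }|s|\leq1,\ 0<t\leq1\}\,,\\
B_n&=\{x:\ \mathsf f_\phi(x,t)\geq-n\ \text{ for }0<t\leq1\}
\cup\{e_1,\dots,e_n\}\,.
\end{align*}
These are two increasing sequences of closed sets. The $A_n$ cover $\Omega$
by Lemma \ref{values}(a), and the $B_n$ cover it by the choice of the $e_j$.
Baire's theorem gives $n$ and $[c,d]\subset\Omega$ with
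\[
K\cap(c,d)\neq\emptyset\,,\qquad K\cap[c,d]\subset A_n\cap B_n\,.
\]
After increasing $n$, the set $L=(K\cap[c,d])\cup\{c,d\}$ lies in $A_n$. In
particular, $|F|\leq n$ on $L$.

\emph{Step 1: $\mathsf F$ is a bounded function on $(c,d)$.} Let $c<x<d$ and
$0<t\leq1$. If $[x-t,x+t]$ meets $L$, then $|\mathsf F_\theta(x,t)|\leq n$ by
the definition of $A_n$. Otherwise $[x-t,x+t]$ lies in a component of
$(c,d)\setminus K$. There $\mathsf f\geq0$, so by Lemma \ref{monotone}
$\mathsf F$ is a function lying between the values of $F$ at the two
endpoints. These belong to $L$, and again $|\mathsf F_\theta(x,t)|\leq n$.
Letting $t\to0^+$, we get $|\langle\mathsf F,\eta\rangle|\leq n\int|\eta|$
for all test functions supported in $(c,d)$, as claimed.

\emph{Step 2: $\mathsf f\geq0$ on each component $J$ of
$(c,d)\setminus\{e_1,\dots,e_n\}$.} We have $\mathsf f^-_\phi\geq-n$ on
$J\cap K$ by the definition of $B_n$, and $\mathsf f^-_\phi\geq0$ on
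$J\setminus K$ by locality. By Step 1, $\mathsf f$ has a continuous second
primitive on $J$, so Lemma \ref{schwarz} shows that $\mathsf f+n$ is a
positive measure there. By Lemma \ref{values}(e), its density is
$\mathsf f^+_\phi+n\geq n$ almost everywhere. Thus $\mathsf f+n\geq n$ on $J$.

By Lemma \ref{monotone}, $F$ is now nondecreasing on the closure of each of
the finitely many intervals $J$, and hence on $[c,d]$. The bounded function
of Step 1 equals $F$ almost everywhere, since it does so on each $J$.
Therefore $\mathsf f\geq0$ on $(c,d)$, contradicting $K\cap(c,d)\neq\emptyset$.
\end{proof}

Theorem 3.7 of \cite{EV} is the case in which $\Omega=\R$ and the hypotheses
hold for every $\phi\in\T_1$. The next two remarks, which are not used later,
recover the other two criteria proved in that paper.

\begin{remark}
Let $H$ be harmonic in the upper half plane, tend to $0$ at infinity, and
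have distributional boundary value $\mathsf f\in\E'$. Then $H=\mathsf f_\phi$
for the Poisson kernel $\phi(y)=\pi^{-1}(1+y^2)^{-1}$. Indeed, the
convolution in $x$ of $H-\mathsf f_\phi$ with a test function is harmonic and
tends to $0$ at the boundary and at infinity, so it vanishes. This kernel
belongs to $\T_1$, and Theorem \ref{positivity} becomes
\cite[Theorem 3.5]{EV}.
\end{remark}

\begin{remark}
Theorem \ref{positivity} also holds for $\mathsf f=\mathsf F'\in\D'$ and an
arbitrary kernel $\phi$ supported in $[-R,R]$, provided that for nearly every
$x\in\Omega$ the function $\mathsf f_\phi(x+st,t)$ is bounded below for
$|s|\leq R$, $0<t\leq1$. This contains \cite[Theorem 3.4]{EV}. To see it,
impose the inequality in the definition of $B_n$ on this whole cone. If
$[x-Rt,x+Rt]\subset J$ and $t\leq1$, then $\mathsf f_\phi(x,t)\geq-n$ when
this interval meets $K$, and $\mathsf f_\phi(x,t)\geq0$ when it does not. So
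$\mathsf f+n\geq0$ on $J$ without Lemma \ref{schwarz}, and the rest of the
proof is unchanged.
\end{remark}

\section{The definite integral}\label{S4}

Let $f:[a,b]\to\overline{\R}$. The two definitions below are those of
\cite[Section 4]{EV}.

\begin{definition}\label{pairs}
A \emph{major pair} $(\mathsf u,\mathsf U)$ for $f$ consists of a
\L ojasiewicz distribution $\mathsf U$ with $U(a)=0$ and its derivative
$\mathsf u$, supported in $[a,b]$, such that for some null set $Z$ and some
countable set $E$
\begin{align}
\mathsf u^-_\phi(x)&\geq f(x)&&\text{for }x\in[a,b]\setminus Z,\ \phi\in\T_0\,,
\label{major1}\\
\mathsf u^-_\phi(x)&>-\infty&&\text{for }x\in[a,b]\setminus E,\ \phi\in\T_1\,.
\label{major2}
\end{align}
We call $(\mathsf v,\mathsf V)$ a \emph{minor pair} for $f$ if
$(-\mathsf v,-\mathsf V)$ is a major pair for $-f$.
\end{definition}

One-sided test functions show that $\mathsf U=0$ on $(-\infty,a)$ and
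$\mathsf U=U(b)$ on $(b,\infty)$. Thus $U(b)=\langle\mathsf u,1\rangle$.

\begin{lemma}\label{order}
If $(\mathsf u,\mathsf U)$ is a major pair and $(\mathsf v,\mathsf V)$ is a
minor pair for $f$, then $\mathsf u-\mathsf v\geq0$, and
$\mathsf U-\mathsf V$ is the continuous nondecreasing function $U-V$. In
particular, $0\leq U-V\leq U(b)-V(b)$.
\end{lemma}

\begin{proof}
Fix $\phi\in\T_1$. Nearly everywhere in $[a,b]$ we have
$\mathsf u^-_\phi>-\infty$ and $\mathsf v^+_\phi<\infty$, and so
$(\mathsf u-\mathsf v)^-_\phi\geq\mathsf u^-_\phi-\mathsf v^+_\phi>-\infty$.
The middle term is nonnegative almost everywhere, because
$\mathsf u^-_\phi\geq f\geq\mathsf v^+_\phi$. Outside $[a,b]$ all the radial
limits vanish. Apply Theorem \ref{positivity} and Lemma \ref{monotone}.
\end{proof}

\begin{definition}\label{integral}
The function $f$ is \emph{distributionally integrable} over $[a,b]$ if it has
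pairs of both kinds and $\sup V(b)=\inf U(b)$, where $(\mathsf v,\mathsf V)$
runs over the minor pairs and $(\mathsf u,\mathsf U)$ over the major pairs.
This number is $\dint_a^bf(x)\dd x$.
\end{definition}

From now on ``integrable'', unless qualified, has this meaning. By Lemma
\ref{order}, $f$ is integrable exactly when $U(b)-V(b)$ can be made
arbitrarily small, and the integral then lies between every $V(b)$ and every
$U(b)$.

\begin{proposition}\label{linear}
Integrable functions are finite almost everywhere. Changing $f$ on a null set
affects neither its integrability nor its integral, and the integral is a
linear functional on the resulting vector space of classes.
\end{proposition}

\begin{proof}
Take a pair of each kind, let $p$ be the density of $\mathsf u-\mathsf v$,
and fix $\phi\in\T_1$. By Lemma \ref{values}(e),
$f\leq\mathsf u^-_\phi\leq\mathsf v^+_\phi+p<\infty$ almost everywhere.
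Symmetrically, $f>-\infty$ almost everywhere. A change on a null set leaves
the pairs as they are, so we may restrict ourselves to finite functions. For
these, sums and nonnegative multiples of pairs of one kind are pairs of the
same kind, and a change of sign exchanges the two kinds.
\end{proof}

\section{The indefinite integral}\label{S5}

\begin{theorem}\label{indefinite}
Let $f$ be integrable over $[a,b]$. There is a \L ojasiewicz distribution
$\mathsf F$ with $F(a)=0$, whose derivative $\mathsf f$ is supported in
$[a,b]$, such that:
\begin{enumerate}
\item[(i)] $\mathsf v\leq\mathsf f\leq\mathsf u$ for all minor pairs
$(\mathsf v,\mathsf V)$ and major pairs $(\mathsf u,\mathsf U)$;
\item[(ii)] $f$ is integrable over each $[c,d]\subset[a,b]$, with integral
$F(d)-F(c)$;
\item[(iii)] $\mathsf f(x)=f(x)$ for almost every $x\in[a,b]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose major and minor pairs with $U_n(b)-V_n(b)<2^{-n}$. By Lemma
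\ref{order}, $\mathsf U_n-\mathsf U_m$ is the continuous function $U_n-U_m$,
and $U_n-U_m\leq U_n-V_n<2^{-n}$ for all $m$ and $n$. Hence $U_n-U_1$
converges uniformly to a continuous function. Adding this function to
$\mathsf U_1$, we obtain a \L ojasiewicz distribution $\mathsf F$. Both
$\mathsf U_n$ and $\mathsf V_n$ tend to $\mathsf F$ in $\D'$, and both $U_n$
and $V_n$ tend to $F$ pointwise. In particular, $F(a)=0$ and $\mathsf f$ is
supported in $[a,b]$. Passing to the limit in $\mathsf v\leq\mathsf u_n$ and
$\mathsf v_n\leq\mathsf u$ gives (i).

By locality, the truncations of $\mathsf U_n$ and $\mathsf V_n$ to $[c,d]$
give major and minor pairs for $f$ over $[c,d]$; one only has to add $c$ and
$d$ to the exceptional sets. Their values at $d$ both tend to $F(d)-F(c)$,
which proves (ii).

Let $p_n$ be the density of $\mathsf u_n-\mathsf v_n$. Since
$\int p_n<2^{-n}$, we have $p_n\to0$ almost everywhere. Thus for almost every
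$x\in[a,b]$ we have simultaneously that $f(x)$ is finite, that $p_n(x)\to0$,
that $\mathsf u_n-\mathsf v_n$ has the value $p_n(x)$ at $x$ for all $n$, and
that $x$ is outside the null sets of all these pairs. For such $x$ and any
kernel $\phi\in\D$, the inequalities
$\mathsf v_n\leq\mathsf f\leq\mathsf u_n$ yield
\begin{align*}
\mathsf f^-_\phi(x)&\geq(\mathsf v_n)^-_\phi(x)
=(\mathsf u_n)^-_\phi(x)-p_n(x)\geq f(x)-p_n(x)\,,\\
\mathsf f^+_\phi(x)&\leq(\mathsf u_n)^+_\phi(x)
=(\mathsf v_n)^+_\phi(x)+p_n(x)\leq f(x)+p_n(x)\,.
\end{align*}
Letting $n\to\infty$ gives (iii).
\end{proof}

We call $\mathsf f$ the distribution \emph{associated} with $f$ on $[a,b]$.
It is determined by (i), since $\mathsf u_n-\mathsf v_n\to0$.

\section{Comparison with other integrals}\label{S6}

We use the following classical description of the
Denjoy-Perron-Henstock-Kurzweil integral, which includes that of Lebesgue;
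see \cite[Chapters VI and VIII]{Saks} or \cite{Gordon}. If $f$ has integral
$I$ in that sense and $\varepsilon>0$, there is a continuous function $U$ on
$[a,b]$ with $U(a)=0$ and $I\leq U(b)<I+\varepsilon$, whose lower derivative
is greater than $-\infty$ everywhere, and which has a finite derivative
$U'\geq f$ almost everywhere.

\begin{theorem}\label{perron}
If $f$ has a finite Denjoy-Perron-Henstock-Kurzweil integral $I$ over
$[a,b]$, then $\dint_a^bf(x)\dd x=I$.
\end{theorem}

\begin{proof}
Extend $U$ continuously by constants, and let $\mathsf u$ be its
distributional derivative. For $a<x<b$ put $Q(s)=(U(x+s)-U(x))/s$. Then, for
$\phi\in\T_0$,
\[
\mathsf u_\phi(x,t)=\int Q(ty)\,\bigl(-y\phi'(y)\bigr)\dd y\,,\qquad
\int\bigl(-y\phi'(y)\bigr)\dd y=1\,.
\]
The function $Q$ is bounded below, which gives (\ref{major2}) because the
weight is nonnegative for $\phi\in\T_1$. If $U'(x)$ exists and is finite, then
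$Q$ is bounded and $\mathsf u_\phi(x,t)\to U'(x)$, which gives
(\ref{major1}). So $(\mathsf u,U)$ is a major pair with
$U(b)<I+\varepsilon$. The same argument for $-f$ gives a minor pair with
$V(b)>I-\varepsilon$.
\end{proof}

\begin{proposition}\label{nonneg}
An integrable function $f\geq0$ is Lebesgue integrable.
\end{proposition}

\begin{proof}
The pair $(0,0)$ is minor. By Theorem \ref{indefinite}, $\mathsf f$ is a
positive measure whose density on $[a,b]$ is $f$.
\end{proof}

Following \cite[Section 9]{EV}, an integral of any of these types is assigned
the value $+\infty$ when $f=f_1+f_2$, where $f_1$ is integrable in the sense
in question and $f_2\geq0$ is measurable but not integrable. The value
$-\infty$ is treated symmetrically. Theorem \ref{perron} and Proposition
\ref{nonneg} show that such a decomposition for the Lebesgue or the
Denjoy-Perron-Henstock-Kurzweil integral is also one for the distributional
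integral.

\begin{theorem}\label{ftc}
Suppose that $\mathsf G$ has values $G(x)$ at all points of $[a,b]$, and that
$\mathsf G'$ has the value $g(x)$ at nearly every $x\in[a,b]$. Then $g$ is
integrable over $[a,b]$, its integral is $G(b)-G(a)$, and its associated
distribution equals $\mathsf G'$ on $(a,b)$.
\end{theorem}

\begin{proof}
Let $\mathsf H$ be the truncation of $\mathsf G$ to $[a,b]$. By Lemma
\ref{values}(e), $(\mathsf H',\mathsf H)$ is a major pair and a minor pair
for $g$. By Theorem \ref{indefinite}(i), the associated distribution is
$\mathsf H'$.
\end{proof}

\section{Distributions and integration}\label{S7}

\begin{theorem}\label{product}
Let $f$ be integrable over $[a,b]$, with associated distribution $\mathsf f$,
and let $\psi$ be smooth on $\R$. Then $f\psi$ is integrable over $[a,b]$ and
\[
\dint_a^bf(x)\psi(x)\dd x=\langle\mathsf f,\psi\rangle\,.
\]
\end{theorem}

\begin{proof}
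By linearity we may assume that $\psi>0$ on $[a,b]$. Let
$(\mathsf u,\mathsf U)$ be a major pair for $f$, and let $\mathsf W$ be the
primitive of $\psi\mathsf u$ that vanishes on $(-\infty,a)$. For each fixed
$x\in[a,b]$, Lemma \ref{values}(d) says that
\[
(\mathsf W-\psi(x)\mathsf U)'=(\psi-\psi(x))\mathsf u
\]
has value $0$ at $x$. By part (b) of that lemma, $\mathsf W$ has a value at
$x$. By part (e), $(\psi\mathsf u)^-_\phi(x)=\psi(x)\mathsf u^-_\phi(x)$ for
all $\phi\in\T_0$. Hence $(\psi\mathsf u,\mathsf W)$ is a major pair for
$f\psi$, with $W(b)=\langle\mathsf u,\psi\rangle$. In the same way, a minor
pair for $f$ yields one for $f\psi$ whose value at $b$ is
$\langle\mathsf v,\psi\rangle$. Finally, by Theorem \ref{indefinite}(i),
\[
\langle\mathsf v,\psi\rangle\leq\langle\mathsf f,\psi\rangle
\leq\langle\mathsf u,\psi\rangle\,.
\]
The outer terms differ by at most $(U(b)-V(b))\max_{[a,b]}\psi$, which can be
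made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The opening assertions are Lemma \ref{order} and Proposition \ref{linear}.
Property \textbf{1} is Theorem \ref{perron}, together with the paragraph
after Proposition \ref{nonneg}. Property \textbf{2} follows from Theorem
\ref{ftc} and Lemma \ref{values}(b), and property \textbf{4} is Theorem
\ref{indefinite}.

For property \textbf{3}, the function $f\psi$ is integrable over every
compact interval by Theorem \ref{product}. The integral is additive over
intervals by Theorem \ref{indefinite}(ii), so the right side of
(\ref{pairing}) does not depend on the choice of $[a,b]$. On test functions
supported in $(a,b)$ it agrees, by Theorem \ref{product}, with the
distribution associated with $f$ on $[a,b]$. It therefore defines a
distribution on $\R$, whose values equal $f$ almost everywhere by Theorem
\ref{indefinite}(iii). If $f$ comes from a \L ojasiewicz distribution
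$\mathsf f_0$, then Theorem \ref{ftc}, applied to a primitive of
$\mathsf f_0$, gives $\mathsf f=\mathsf f_0$ on every $(a,b)$.
\end{proof}

\section{Examples}\label{S8}

We end by checking that two hypotheses of Theorem \ref{positivity} are needed.

\begin{example}
Let $\mathsf f=\delta'$ and $\phi\in\T_1$. Then
$\mathsf f_\phi(0,t)=-t^{-2}\phi'(0)=0$, and by locality the radial limits
vanish at all other points too. Yet $\delta'$ is not a measure. So the
assumption that the primitive has values cannot be dropped, even when there
are no exceptional points.
\end{example}

\begin{example}
Let $-F$ be the Cantor function, extended by constants, and let $\mathsf f$
be the distributional derivative of $F$. The primitive is continuous, and
$\mathsf f^\pm_\phi=0$ off the Cantor set, but $\mathsf f$ is a nonzero
negative measure. So ``nearly everywhere'' cannot be weakened to ``almost
everywhere''.
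\end{example}

\begin{thebibliography}{99}

\bibitem{BT} A. Borichev and Yu. Tomilov, \textit{Boundary uniqueness of
harmonic functions and spectral subspaces of operator groups,} arXiv:1003.2805.

\bibitem{Dahl} B. E. J. Dahlberg, \textit{On the radial boundary values of
subharmonic functions,} Math. Scand. 40 (1977), 301--317.

\bibitem{Est} R. Estrada, \textit{A distributional version of the Ferenc
Luk\'acs theorem,} Sarajevo J. Math. 1(13) (2005), 75--92.

\bibitem{EVrom} R. Estrada and J. Vindas, \textit{On Romanovski's lemma,}
Real Anal. Exchange 35 (2010), 431--444.

\bibitem{EV} R. Estrada and J. Vindas, \textit{A general integral,}
Dissertationes Math. 483 (2012), 1--49; arXiv:1109.2958.

\bibitem{Gordon} R. A. Gordon, \textit{The Integrals of Lebesgue, Denjoy,
Perron, and Henstock,} Amer. Math. Soc., Providence, 1994.

\bibitem{Hed} T. Hedberg, \textit{On the uniqueness of summable trigonometric
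series and integrals,} Ark. Mat. 9 (1971), 223--241.

\bibitem{Loj} S. \L ojasiewicz, \textit{Sur la valeur et la limite d'une
distribution en un point,} Studia Math. 16 (1957), 1--36.

\bibitem{Saks} S. Saks, \textit{Theory of the Integral,} Second edition,
Dover, New York, 1964.

\bibitem{Sha} V. L. Shapiro, \textit{The uniqueness of functions harmonic in
the interior of the unit disk,} Proc. London Math. Soc. (3) 13 (1963),
639--652.

\bibitem{VE} J. Vindas and R. Estrada, \textit{Measures and the
distributional $\phi$-transform,} Integral Transforms Spec. Funct. 20 (2009),
325--332.

\bibitem{Wolf} F. Wolf, \textit{The Poisson integral. A study in the
uniqueness of harmonic functions,} Acta Math. 74 (1941), 65--100.

\bibitem{Zyg} A. Zygmund, \textit{Trigonometric Series,} Vol. I, Second
edition, Cambridge University Press, Cambridge, 1959.

\end{thebibliography}
\end{document}
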